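\documentclass[reqno]{amsproc}

\usepackage{amssymb,amsfonts,amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\one}{\mathbf 1}

\begin{document}
\title[Liouville's theorems of arbitrary order]{Cut-off functions without curvature bounds and Liouville's theorems for differential inequalities of arbitrary order on manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every complete Riemannian manifold carries cut-off functions for which all powers of the Laplacian obey the Euclidean bounds in every $L^s$ mean, $s<\infty$, with constants independent of the manifold. This removes curvature from the test function method. In particular, $(-\Delta)^ku\geq|u|^p$, $p>1$, has no nonzero distributional solution, of any sign or growth, if the volume of geodesic balls satisfies $\int^\infty r^{2kp-1}V(r)^{1-p}dr=\infty$. The condition is sharp, and it is necessary when the Ricci curvature is nonnegative. We obtain similar tests for systems and for evolution inequalities, including those of wave, damped wave and Schr\"odinger type. We also prove that the volume test for stochastic completeness is the sharp condition under which all solutions satisfy $(-\Delta)^ju\geq0$ for $0\leq j\leq k$.
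\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a connected, noncompact, geodesically complete Riemannian manifold without boundary. We study the polyharmonic inequality
\begin{equation}\label{equ}
(-\Delta)^ku\geq|u|^p\quad\mbox{on $M$},
\end{equation}
the system
\begin{equation}\label{sys}
(-\Delta)^ku\geq|v|^p,\qquad(-\Delta)^lv\geq|u|^q\quad\mbox{on $M$},
\end{equation}
and the evolution inequality
\begin{equation}\label{evo}
\operatorname{Re}Lu\geq|u|^p\quad\mbox{on $M\times(0,\infty)$},\qquad L=\sum_{a,b\geq0}c_{ab}\,\partial_t^a\Delta^b.
\end{equation}
Here $k,l\geq1$ are integers, $p,q>1$, and $L\neq0$ is a finite sum with complex constant coefficients and $c_{00}=0$. Solutions are taken in the sense of distributions (Definition \ref{def-sol}). They may change sign, they may be complex in \eqref{evo}, and nothing is assumed at infinity. The initial data of \eqref{evo} enter only through the function
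\[
u_*=\operatorname{Re}\sum_{a\geq1,\ b\geq 0}c_{ab}\,\partial_t^{a-1}\Delta^bu\big|_{t=0}.
\]

We write $d$ for the distance and $\mu$ for the Riemannian measure. Fix $o\in M$ and put
\[
B_r=\{x:d(o,x)<r\},\qquad V(r)=\mu(B_r).
\]

We ask which growth of $V$ excludes solutions when nothing else is known about $M$. Sun and Xu \cite{SX} studied this question for $\Delta_mu+u^p|\nabla u|^q\leq0$. Their work, like the other sharp answers that we know, concerns nonnegative solutions and operators with a maximum principle. In $\mathbb R^n$ the test function method of Mitidieri and Pohozaev \cite{MP} needs neither property, since it puts all derivatives on a cut-off function. On manifolds, control of these derivatives has required geometric assumptions, usually on the Ricci curvature. We show that completeness is enough.

Our nonexistence results are the following.

\begin{theorem}\label{thm-non}
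Let $M$ be as above.
\begin{enumerate}
\item[\textbf{(I)}] If
\begin{equation}\label{vol-1}
\int^\infty\frac{r^{2kp-1}}{V(r)^{p-1}}\,dr=\infty,
\end{equation}
then the only solution of \eqref{equ} is $u=0$.

\item[\textbf{(II)}] Put $\sigma=2\max\{p(kq+l),\,q(lp+k)\}$. If
\begin{equation}\label{vol-2}
\int^\infty\frac{r^{\sigma-1}}{V(r)^{pq-1}}\,dr=\infty,
\end{equation}
then the only solution of \eqref{sys} is $u=v=0$.

\item[\textbf{(III)}] Choose $\gamma>0$ and put $\kappa=\min\{\gamma a+2b:c_{ab}\neq0\}$. If
\begin{equation}\label{vol-3}
\int^\infty\frac{r^{\kappa p-\gamma(p-1)-1}}{V(r)^{p-1}}\,dr=\infty,
\end{equation}
then \eqref{evo} has no solution with $\int_M(u_*)_-\,d\mu<\int_M(u_*)_+\,d\mu\leq\infty$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem-non}
\leavevmode
\begin{enumerate}
\item[(i)] Suppose $V(r)\lesssim r^\alpha$ for large $r$, where $\alpha>0$. Then \textbf{(I)} applies when $(\alpha-2k)p\leq\alpha$, which is the range found in \cite{MP} for $\mathbb R^n$, $\alpha=n$. Part \textbf{(III)} contains these cases.
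\[
\begin{array}{c|c|c|c}
L&(\gamma,\kappa)&\mbox{integrand}&\mbox{range of $p$}\\ \hline
\partial_t+(-\Delta)^k&(2k,2k)&r^{2k-1}V^{1-p}&p\leq1+2k/\alpha\\
\partial_t^2+\partial_t-\Delta&(2,2)&rV^{1-p}&p\leq1+2/\alpha\\
i\partial_t+\Delta&(2,2)&rV^{1-p}&p\leq1+2/\alpha\\
\partial_t^2-\Delta&(1,2)&r^pV^{1-p}&(\alpha-1)p\leq\alpha+1
\end{array}
\]
Thus the Euclidean nonexistence ranges of Fujita and Kato type \cite{Kato,MP,Zhang}, endpoints included, persist on every complete manifold with the same volume growth.

\item[(ii)] If $k=l$ and $p=q$ in \eqref{sys}, then $(u+v)/2$ solves \eqref{equ}. In this case \eqref{vol-1} already gives $u+v=0$, and adding the two inequalities gives $u=v=0$.
\end{enumerate}
\end{remark}

All three parts follow from the next theorem, which is the central result of the paper.

\begin{theorem}\label{thm-cut}
Let $K\subset M$ be compact, $R>0$, and $K_R=\{x:d(x,K)<R\}$. There is $\varphi\in C_c^\infty(K_R)$, with $0\leq\varphi\leq1$ and $\varphi=1$ near $K$, such that
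\begin{equation}\label{cut}
\int_{\{\varphi>0\}}\left(\frac{|\Delta^k\varphi|}{\varphi^\theta}\right)^sd\mu\leq\frac{C(k,s,\theta)}{R^{2ks}}\,\mu(K_R\setminus K)
\end{equation}
for all integers $k\geq1$, all $1\leq s<\infty$ and all $0\leq\theta<1$. The constant does not depend on $M$, its dimension, $K$ or $R$.
\end{theorem}

\begin{remark}
The theorem fails for $s=\infty$, even when $k=1$, $\theta=0$ and $\mu(M)<\infty$. Take a model manifold whose spheres have area $S(r)=e^{-r^3}$ for large $r$. Let $R$ be large, $\varphi\in C_c^\infty(B_{2R})$, $\varphi=1$ on $B_R$ and $|\Delta\varphi|\leq A$. For $r\geq R$ the spherical mean of $\varphi$ satisfies $|\bar\varphi'(r)|\leq AS(r)^{-1}\int_r^\infty S\leq A/(3r^2)$. Integration over $(R,2R)$ gives $A\geq6R$.
\end{remark}

A variant of the construction determines the sign of solutions for much faster volume growth.

\begin{theorem}\label{thm-pos}
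The following hold in the sense of distributions.
\begin{enumerate}
\item[\textbf{(I)}] If
\begin{equation}\label{vol-sto}
\int^\infty\frac{r\,dr}{\ln(e+V(r))}=\infty,
\end{equation}
then every solution of \eqref{equ} satisfies $(-\Delta)^ju\geq0$ for $0\leq j\leq k$.
\item[\textbf{(II)}] With no condition on $V$, if $u\in L^p(M)$, $1<p<\infty$, and $(-\Delta)^ku\geq0$, then $(-\Delta)^ju\geq0$ for $1\leq j\leq k$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor}
Let $u\in L^p(M)$, $1<p<\infty$. If $\Delta^ku=0$, then $u$ is constant. Under \eqref{vol-1}, the same is true if only $(-\Delta)^ku\geq0$.
\end{corollary}

We now describe the earlier work. Cheng and Yau \cite{CY} proved that quadratic volume growth forces positive superharmonic functions to be constant. The integral form of this result, and Grigor'yan's theorem that \eqref{vol-sto} implies stochastic completeness, are surveyed in \cite{G99}. For nonnegative solutions of \eqref{equ} with $k=1$, Grigor'yan and Sun \cite{GS} obtained nonexistence when
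\[
V(r)\lesssim r^{\frac{2p}{p-1}}(\ln r)^{\frac1{p-1}}.
\]
Grigor'yan, Sun and Verbitsky \cite{GSV} showed that \eqref{vol-1} with $k=1$ is necessary and sufficient if all balls $B=B(x,r)$ satisfy
\begin{enumerate}
\item[(VD)] $\mu(B(x,2r))\lesssim\mu(B)$;
\item[(PI)] $\int_B|f-f_B|^2d\mu\lesssim r^2\int_B|\nabla f|^2d\mu$ for smooth $f$ with mean $f_B$ on $B$.
\end{enumerate}
They conjectured that it is sufficient on every complete manifold, and this problem is taken up again in \cite{SX}. Gu, Hao, Huang and Sun solved it for graphs \cite{GHHS1}, and they found the graph analogue of \eqref{vol-2} for $k=l=1$ and nonnegative solutions, allowing all $p,q>0$ with $pq>1$ \cite{GHHS2}. Qin and Sun \cite{QS} proved the conjecture on manifolds, together with versions for the heat operator and the $m$-Laplacian. Gradient terms are treated in \cite{QSX}, and nonnegative solutions for $(-\Delta)^s$, $0<s<1$, in \cite{Cheng}. For $k=1$, Theorem \ref{thm-non} \textbf{(I)} contains the conjecture. The earlier proofs test with powers of the solution or use positive Green functions, and so do not reach higher order or hyperbolic operators.

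For such operators the literature assumes more than volume growth. Sun and Zheng \cite{SZ} used Green function estimates for biharmonic inequalities, and Monticelli, Punzo and Squassina \cite{MPS} used a lower Ricci bound for the wave inequality. Lower Ricci bounds also underlie the cut-off functions with bounded Laplacian in \cite{BS,CC,Gu}. In $\mathbb R^n$, sign properties as in Theorem \ref{thm-pos} \textbf{(I)} go back to Lin \cite{Lin} and Wei and Xu \cite{WX}; see \cite{CDM} for inequalities. For $k=1$, the first assertion of Corollary \ref{cor} is Yau's theorem \cite{Yau}. The second then gives the $L^p$-Liouville property of Grigor'yan, Pessoa and Setti \cite{GPS}, who obtained an integral test for models and for nonnegative Ricci curvature.

Our proof of Theorem \ref{thm-cut} alternates heat smoothing with truncation. This idea is due to Rogers, Strichartz and Teplyaev \cite{RST}, who built smooth bump functions on metric measure spaces under heat kernel upper estimates. We replace those estimates by an integrated bound of Takeda type \cite{Takeda}, which holds on every manifold and involves only the volume of the transition region. We also average the semigroup in time. This yields all exponents $s$ at once, and it yields the weight $\varphi^{-\theta}$ on which the applications depend. The usual device of raising a cut-off function to a high power is not available for this purpose, because it requires bounds on derivatives other than $\Delta^j\varphi$.

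Finally, we show that the elliptic volume conditions are sharp.

\begin{theorem}\label{thm-ex}
Let $n\geq2$, and let $F:[1,\infty)\to(0,\infty)$ be any nondecreasing function. In each of the cases \textbf{(A)}--\textbf{(C)} there is a complete $n$-dimensional model manifold with $V(r)\leq F(r)$ for large $r$ and with the stated property.
\begin{enumerate}
\item[\textbf{(A)}] If the integral in \eqref{vol-1} converges with $F$ in place of $V$, then \eqref{equ} has a smooth positive solution in $L^p(M)$.
\item[\textbf{(B)}] If $p(kq+l)\neq q(lp+k)$ and the integral in \eqref{vol-2} converges with $F$ in place of $V$, then \eqref{sys} has a smooth positive solution.
\item[\textbf{(C)}] If the integral in \eqref{vol-sto} converges with $F$ in place of $V$, then \eqref{equ} has a smooth solution with $(-\Delta)^{k-1}u<0$.
\end{enumerate}
Moreover:
\begin{enumerate}
\item[\textbf{(D)}] If $M$ satisfies {\rm(VD)} and {\rm(PI)}, in particular if $\operatorname{Ric}\geq0$, then \eqref{equ} has a nonzero solution if and only if \eqref{vol-1} fails.
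\end{enumerate}
\end{theorem}

\begin{remark}
If $p(kq+l)=q(lp+k)$ and $k=l$, then $p=q$, and the sharp condition for \eqref{sys} is \eqref{vol-1}, by Remark \ref{rem-non} and \textbf{(A)}. We do not claim optimality when this equality holds with $k\neq l$, nor optimality of \eqref{vol-3} for every $L$.
\end{remark}

\emph{\textbf{Notations.} We write $p'=p/(p-1)$ and $\|\cdot\|_s$ for the $L^s$ norm. Positive constants $C,c$ may change from line to line, and $X\lesssim Y$ means $X\leq CY$.}

\section{Cut-off Functions}\label{sec-cut}

Let $P_t$ be either the heat semigroup of $M$ or the Neumann heat semigroup of a smooth relatively compact domain. It is symmetric, preserves positivity and is a contraction on every $L^s$. In the Neumann case $P_t1=1$. Powers of $\Delta$ are taken in the sense of distributions in the interior.

Put $\chi(\tau)=c\exp(-1/(\tau(1-\tau)))$ on $(0,1)$, with $\int_0^1\chi=1$. Let $\nu$ be the law of $\sum_{n\geq0}8^{-n}\xi_n$, where the $\xi_n$ are independent with density $\chi$. Thus $\nu$ is a probability measure on $[0,2]$. For $T>0$ define
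\[
\Psi_T=\int_0^1\chi(\tau)P_{T\tau}\,d\tau,\qquad\Phi_T=\int_0^2P_{T\tau}\,d\nu(\tau).
\]
The semigroup property gives
\begin{equation}\label{factor}
\Phi_T=\Psi_T\Phi_{T/8}=\Phi_{T/8}\Psi_T.
\end{equation}

\begin{lemma}\label{lem-av}
For $j\geq0$, $1\leq s<\infty$ and $0<\theta<1$,
\begin{align}
\|\Delta^j\Phi_Tf\|_s&\leq C(j)\,T^{-j}\|f\|_s,\label{av-1}\\
|\Delta^j\Phi_Tf|&\leq C(j,\theta)\,T^{-j}(\Phi_Tf)^\theta\quad\mbox{a.e., if $0\leq f\leq1$}.\label{av-2}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{factor} it is enough to prove both estimates for $\Psi_T$. The heat equation and integration by parts in $\tau$ give
\[
\Delta^j\Psi_Tf=(-T)^{-j}\int_0^1\chi^{(j)}(\tau)P_{T\tau}f\,d\tau,
\]
and \eqref{av-1} follows. We have $|\chi^{(j)}|\leq C(j,\theta)\chi^\theta$. If $0\leq f\leq1$, then also $P_tf\leq(P_tf)^\theta$. By Jensen's inequality,
\[
\int_0^1|\chi^{(j)}|P_{T\tau}f\,d\tau\leq C\int_0^1(\chi P_{T\tau}f)^\theta d\tau\leq C(\Psi_Tf)^\theta.\qedhere
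\]
\end{proof}

Estimate \eqref{cut} is invariant under scaling of the metric, so we take $R=1$. By completeness, $\overline{K_1}$ lies in a smooth relatively compact domain $\Omega$. For the rest of this section $P_t$ is the Neumann semigroup of $\Omega$, all sets and integrals are taken in $\Omega$, and
\[
\rho=d(\cdot,K),\qquad D=\{0<\rho<1\},\qquad m=\mu(D).
\]
The next lemma is a form of Takeda's inequality; compare \cite{Takeda} and \cite[Chapter 12]{Gbook}.

\begin{lemma}\label{lem-T}
Let $0<\delta\leq a\leq b\leq1-\delta$. Suppose that $0\leq f\leq1$, $f=1$ on $\{\rho<a\}$ and $f=0$ on $\{\rho>b\}$. Then, with an absolute constant $C$,
\[
\int_{\{\rho\leq a-\delta\}}(1-P_tf)\,d\mu+\int_{\{\rho\geq b+\delta\}}P_tf\,d\mu\leq Cm\,e^{-\delta^2/(32t)},\qquad0<t\leq\delta^2.
\]
\end{lemma}

\begin{proof}
We have $f\leq\one_{\{\rho\leq b\}}$ and $1-f\leq\one_{\{\rho\geq a\}}$. Since $P_t$ is symmetric and $P_t1=1$, it suffices to bound $\int_{\{\rho\geq b+\delta\}}w\,d\mu$ for $w=P_t\one_{\{\rho\leq b\}}$ and every $b\in[0,1-\delta]$.

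For $\lambda>0$ set $\zeta=\sinh(\lambda\min\{(\rho-b)_+,\delta/2\})$. Then $|\nabla\zeta|^2\leq\lambda^2(\zeta^2+\one_D)$ a.e. Let
\[
Y(t)=\int w^2\zeta^2d\mu,\qquad E(t)=\int|\nabla w|^2\zeta^2d\mu.
\]
Green's formula, Young's inequality and $0\leq w\leq1$ give
\[
Y'=-2E-4\int w\zeta(\nabla w,\nabla\zeta)\,d\mu\leq-E+4\lambda^2(Y+m).
\]
As $Y(0)=0$, Gronwall's inequality for $Y+m+\int_0^tE$ yields $\int_0^tE\leq me^{4\lambda^2t}$.

Let $\xi$ be $0$ for $\rho\leq b+\delta/2$, be $1$ for $\rho\geq b+\delta$, and be linear in $\rho$ in between. The intermediate region lies in $D$, and there $\zeta=\sinh(\lambda\delta/2)$. Since $w\xi=0$ at time zero, the Cauchy--Schwarz inequality gives
\[
\int_{\{\rho\geq b+\delta\}}w\,d\mu\leq\int w\xi\,d\mu=-\int_0^t\!\!\int(\nabla w,\nabla\xi)\,d\mu\,d\tau\leq\frac{2\sqrt t}{\delta}\,\frac{m\,e^{2\lambda^2t}}{\sinh(\lambda\delta/2)}.
\]
Choose $\lambda=\delta/(8t)$ and put $z=\delta^2/(32t)\geq1/32$. The right side is at most $2me^z/\sinh(2z)\leq Cme^{-z}$.
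\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-cut}]
\textbf{Step 1, construction.} For $n\geq0$ let
\[
\delta_n=2^{-n-2},\quad T_n=8^{-n-2},\quad a_n=\tfrac14+\delta_n,\quad b_n=\tfrac34-\delta_n,
\]
and $\epsilon_n=e^{-\delta_n^2/(32T_n)}=e^{-2^n/8}$. Starting from $f_0=\one_{\{\rho\leq1/2\}}$, define
\[
f_n=\begin{cases}1,&\rho<a_n,\\ \Psi_{T_n}f_{n-1},&a_n\leq\rho\leq b_n,\\0,&\rho>b_n,\end{cases}
\qquad e_n=f_n-\Psi_{T_n}f_{n-1}.
\]
Then $0\leq f_n\leq1$ and $|e_n|\leq1$. Since $a_{n-1}-a_n=b_n-b_{n-1}=\delta_n$, Lemma \ref{lem-T} gives
\begin{equation}\label{err}
\|e_n\|_s^s\leq\|e_n\|_1\leq Cm\epsilon_n.
\end{equation}

Set $\phi_n=\Phi_{T_{n+1}}f_n$, so that $0\leq\phi_n\leq1$. By \eqref{factor},
\[
\phi_n-\phi_{n-1}=\Phi_{T_{n+1}}e_n.
\]
Hence \eqref{av-1} and \eqref{err} give, for every $j\geq0$,
\[
\|\Delta^j(\phi_n-\phi_{n-1})\|_s\leq C(j)\,8^{jn}(m\epsilon_n)^{1/s}.
\]
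These bounds are summable. Thus $\phi_n$ converges to a function $0\leq\varphi\leq1$, and $\Delta^j\phi_n\to\Delta^j\varphi$ in $L^s$ for all $j$ and all $s<\infty$. By elliptic regularity $\varphi$ is smooth in $\Omega$. For $i>n$ we have $\epsilon_i=\epsilon_{i-1}^2\leq\epsilon_n\epsilon_{i-1}$, so summation over $i>n$ gives
\begin{equation}\label{tail}
\int|\Delta^j(\varphi-\phi_n)|^sd\mu\leq C(j,s)\,m\epsilon_n,\qquad j,n\geq0.
\end{equation}

The operator $\Phi_{T_{n+1}}$ involves only times $t\leq2T_{n+1}\leq T_n$. Lemma \ref{lem-T}, applied to $f_n$ with $\delta=\delta_n$, therefore shows that
\[
\int_{\{\rho\leq1/4\}}(1-\phi_n)\,d\mu+\int_{\{\rho\geq3/4\}}\phi_n\,d\mu\leq Cm\epsilon_n\to0.
\]
So $\varphi=1$ on $\{\rho<1/4\}$ and $\varphi=0$ on $\{\rho>3/4\}$. Extended by zero, $\varphi$ belongs to $C_c^\infty(K_1)$.

\textbf{Step 2, the weighted estimate.} The function $\Delta^k\varphi$ vanishes outside $D$. Fix $\vartheta=(1+\theta)/2$ and, for $i\geq0$, let
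\[
D_i=D\cap\{2^{-i-1}<\varphi\leq2^{-i}\}.
\]
On $D_i$ we compare $\varphi$ with $\phi_n$, where $n\geq0$ is the least integer such that $\epsilon_n\leq2^{-is}$. Note that $2^n\leq C(s)(i+1)$. By \eqref{av-2}, $|\Delta^k\phi_n|\leq C8^{kn}\phi_n^\vartheta$, whence
\[
|\Delta^k\varphi|\leq C(i+1)^{3k}\big(\varphi^\vartheta+|\varphi-\phi_n|^\vartheta\big)+|\Delta^k(\varphi-\phi_n)|.
\]
H\"older's inequality and \eqref{tail} with $j=0$ give
\[
\int_D|\varphi-\phi_n|^{s\vartheta}d\mu\leq m^{1-\vartheta}(Cm\epsilon_n)^\vartheta\leq Cm\,2^{-is\vartheta}.
\]
Using also \eqref{tail} with $j=k$, we get
\[
\int_{D_i}|\Delta^k\varphi|^sd\mu\leq Cm\,(i+1)^{3ks}\,2^{-is\vartheta}.
\]
On $D_i$ we have $\varphi^{-s\theta}\leq2^{(i+1)s\theta}$. Since $\vartheta>\theta$, summation over $i$ proves \eqref{cut}. All constants depend only on $k,s,\theta$.
\end{proof}

\section{Nonexistence}

\begin{definition}\label{def-sol}
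A real function $u\in L^p_{loc}(M)$ is a solution of \eqref{equ} if
\[
\int_M|u|^p\psi\,d\mu\leq\int_Mu\,(-\Delta)^k\psi\,d\mu\quad\mbox{for all $0\leq\psi\in C_c^\infty(M)$}.
\]
Solutions $(u,v)\in L^q_{loc}\times L^p_{loc}$ of \eqref{sys} are defined in the same way. A function $u\in L^p_{loc}(M\times[0,\infty))$ is a solution of \eqref{evo} with datum $u_*\in L^1_{loc}(M)$ if
\[
\iint|u|^p\psi\,d\mu\,dt+\int_Mu_*\psi(\cdot,0)\,d\mu\leq\operatorname{Re}\sum_{a,b}(-1)^ac_{ab}\iint u\,\partial_t^a\Delta^b\psi\,d\mu\,dt
\]
for all $0\leq\psi\in C_c^\infty(M\times[0,\infty))$ that are independent of $t$ near $t=0$.
\end{definition}

The following summation argument is a variant of \cite[Lemmas 2.1 and 2.3]{QS}.

\begin{lemma}\label{lem-seq}
Let $\sigma\in\mathbb R$ and $\beta>0$. Let $X_i$ be a nondecreasing sequence of nonnegative numbers, not all zero, such that
\[
2^{\sigma i}V(2^{i+1})^{-\beta}X_i^{1+\beta}\lesssim X_i-X_{i-1}\quad\mbox{for large $i$}.
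\]
Then $\int^\infty r^{\sigma-1}V(r)^{-\beta}dr<\infty$.
\end{lemma}

\begin{proof}
For large $i$ we have $X_{i-1}>0$ and
\[
\int_{2^{i+1}}^{2^{i+2}}\frac{r^{\sigma-1}}{V(r)^\beta}\,dr\lesssim\frac{2^{\sigma i}}{V(2^{i+1})^\beta}\lesssim\frac{X_i-X_{i-1}}{X_i^{1+\beta}}\leq\int_{X_{i-1}}^{X_i}\frac{dx}{x^{1+\beta}}.
\]
The last terms have a finite sum.
\end{proof}

Let $\varphi_i$ be given by Theorem \ref{thm-cut} with $K=\overline{B_{2^i}}$ and $R=2^i$. Then $\varphi_{i-1}\leq\varphi_i$, and $\varphi_{i-1}=0$ wherever $\Delta^k\varphi_i\neq0$. The derivatives of a smooth function vanish a.e. on its zero set. Thus H\"older's inequality and \eqref{cut}, with $s=p'$ and $\theta=1/p$, give
\begin{equation}\label{basic}
\left(\int_M|w||\Delta^k\varphi_i|\,d\mu\right)^p\lesssim2^{-2kpi}V(2^{i+1})^{p-1}\int_M|w|^p(\varphi_i-\varphi_{i-1})\,d\mu
\end{equation}
for all $k\geq1$, $p>1$ and $w\in L^p_{loc}(M)$.

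\begin{proof}[Proof of Theorem \ref{thm-non} \textbf{(I)}]
Put $X_i=\int_M|u|^p\varphi_i\,d\mu$. Testing with $\varphi_i$ and using \eqref{basic}, we obtain
\begin{equation}\label{step}
X_i^p\lesssim2^{-2kpi}V(2^{i+1})^{p-1}(X_i-X_{i-1}).
\end{equation}
By \eqref{vol-1} and Lemma \ref{lem-seq}, every $X_i$ is zero.
\end{proof}

Inequality \eqref{step} holds without any volume condition. Dropping $X_{i-1}$ from it, we see that every solution of \eqref{equ} satisfies
\begin{equation}\label{apriori}
\int_{B_R}|u|^pd\mu\lesssim R^{-2kp'}V(4R),\qquad R\geq2.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm-non} \textbf{(II)}]
By symmetry we may assume $\sigma=2p(kq+l)$. Put $X_i=\int_M|v|^p\varphi_i\,d\mu$ and $Y_i=\int_M|u|^q\varphi_i\,d\mu$. Testing both inequalities with $\varphi_i$ and using \eqref{basic}, we get
\[
X_i^q\lesssim2^{-2kqi}V(2^{i+1})^{q-1}Y_i,\qquad Y_i^p\lesssim2^{-2lpi}V(2^{i+1})^{p-1}(X_i-X_{i-1}).
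\]
Hence
\[
X_i^{pq}\lesssim2^{-\sigma i}V(2^{i+1})^{pq-1}(X_i-X_{i-1}).
\]
By \eqref{vol-2} and Lemma \ref{lem-seq}, all $X_i$ vanish, and then so do all $Y_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-non} \textbf{(III)}]
Taking a high power of a standard cut-off function, we find a smooth $h:[0,\infty)\to[0,1]$ with
\begin{equation}\label{def-h}
h=1\mbox{ on }[0,1],\qquad h=0\mbox{ on }[2^\gamma,\infty),\qquad|h^{(a)}|\lesssim h^{1/p}
\end{equation}
for all $a$ up to any prescribed order. Suppose that $u$ is a solution, and set
\[
\psi_i(x,t)=\varphi_i(x)h(2^{-\gamma i}t),\qquad X_i=\iint|u|^p\psi_i\,d\mu\,dt.
\]
We have $\psi_i=1$ on $B_{2^i}\times[0,2^{\gamma i})$, while $\psi_{i-1}=0$ outside this set. For $(a,b)\neq(0,0)$, H\"older's inequality, \eqref{cut} and \eqref{def-h} therefore give
\[
\iint|u||\partial_t^a\Delta^b\psi_i|\,d\mu\,dt\lesssim2^{-(\gamma a+2b)i}\big(2^{\gamma i}V(2^{i+1})\big)^{1/p'}(X_i-X_{i-1})^{1/p}.
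\]
(When $b=0$ we use $\varphi_i\leq\varphi_i^{1/p}$ in place of \eqref{cut}.) Since $\varphi_i\uparrow1$, the assumption on $u_*$ implies $\int_Mu_*\varphi_i\,d\mu\geq c>0$ for large $i$. Consequently
\[
(X_i+c)^p\lesssim2^{-(\kappa p-\gamma(p-1))i}V(2^{i+1})^{p-1}(X_i-X_{i-1}).
\]
Lemma \ref{lem-seq}, applied to $X_i+c$, contradicts \eqref{vol-3}.
\end{proof}

\section{Positivity}

We would like to test \eqref{equ} with a solution of the heat equation. To do so we approximate that solution by nonnegative functions of compact support.

In this section $P_t$ is the heat semigroup of $M$, and $s=p'$. For $\eta\in C_c^\infty(M)$ the map $t\mapsto P_t\eta$ is smooth from $[0,\infty)$ to $L^s$, and $\partial_t^jP_t\eta=\Delta^jP_t\eta=P_t\Delta^j\eta$. The Davies--Gaffney inequality \cite[Chapter 12]{Gbook} states that $\one_{E'}P_t\one_E$ has norm at most $e^{-d(E,E')^2/(4t)}$ on $L^2$ for measurable sets $E,E'$. Interpolation with $L^1$ or $L^\infty$ gives $c_s>0$ such that
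\begin{equation}\label{DG}
\|\one_{E'}P_t(\one_Ef)\|_s\leq e^{-c_sd(E,E')^2/t}\|f\|_s.
\end{equation}

\begin{lemma}\label{lem-app}
Let $R\geq1$, $0<T\leq1$ and $0\leq f\in L^s(M)$. There is $g\in C_c^\infty(B_{2R})$ with $0\leq g\leq\Phi_Tf$ such that, for every $j\geq0$,
\[
\|\Delta^j(g-\Phi_Tf)\|_s\leq C(j,s)\,T^{-j}\left(\|f\|_{L^s(M\setminus B_{3R/2})}+e^{-c/T}\|f\|_s\right),
\]
where $c>0$ depends only on $s$.
\end{lemma}

\begin{proof}
Put $r_n=(\frac74-2^{-n-2})R$ and $T_n=8^{1-n}T$, and define
\[
f_0=\one_{B_{r_0}}f,\qquad f_n=\one_{B_{r_n}}\Psi_{T_n}f_{n-1},\qquad g_n=\Phi_{T_{n+1}}f_n.
\]
Then $\|f_n\|_s\leq\|f\|_s$. By \eqref{factor},
\[
\Phi_Tf-g_0=\Phi_T(\one_{M\setminus B_{3R/2}}f),\qquad g_{n-1}-g_n=\Phi_{T_{n+1}}(\one_{M\setminus B_{r_n}}\Psi_{T_n}f_{n-1}).
\]
So $g_n$ decreases to a function $g$ with $0\leq g\leq\Phi_Tf$. Estimates \eqref{av-1} and \eqref{DG} give
\[
\|\Delta^j(g_{n-1}-g_n)\|_s\leq C8^{jn}T^{-j}e^{-c2^n/T}\|f\|_s.
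\]
Sum over $n$, using $2^n/T\geq1/T+2^n-1$, and apply \eqref{av-1} to $\Phi_Tf-g_0$. This proves the estimate, and $g$ is smooth by elliptic regularity. Finally \eqref{DG} shows that $g_n\to0$ in $L^s(M\setminus B_{7R/4})$, so $g$ has compact support in $B_{2R}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-pos}]
Fix $0\leq\eta\in C_c^\infty(M)$ with $\|\eta\|_1=1$. Take $R_0\geq2$ so large that $\operatorname{supp}\eta\subset B_{R_0}$. The constants $C$ below may depend on $\eta$, but not on $R_0$ or $i$.

\textbf{Step 1, time steps.} We choose these as in Grigor'yan's proof of the uniqueness class for the heat equation \cite[Section 9]{G99}. With $\Lambda=8(k+2)/c_s$, let
\[
R_i=2^iR_0,\quad u_i=\one_{B_{R_{i+1}}}u,\quad N_i=R_i+\|u_i\|_p,\quad\tau_i=\min\left\{1,\frac{R_i^2}{\Lambda\ln N_i}\right\}.
\]
In case \textbf{(II)}, $\tau_i=1$ for large $i$. In case \textbf{(I)}, \eqref{apriori} gives
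\[
\tau_i\gtrsim\min\left\{1,\frac{R_i^2}{\ln(e+V(8R_i))}\right\},
\]
and the sum of these terms diverges by \eqref{vol-sto}. In both cases the times $t_0=0$, $t_{i+1}=t_i+\tau_i$ tend to infinity.

\textbf{Step 2, an approximate heat flow.} Put $\eta_0=\eta$, and suppose that $0\leq\eta_i\in C_c^\infty(B_{R_i})$ has been defined. For $0\leq t\leq\tau_i$, let $g_{i,t}\in C_c^\infty(B_{R_{i+1}})$ be given by Lemma \ref{lem-app} with $f=P_t\eta_i$, $R=R_i$ and $T=N_i^{-2}$. Set $\eta_{i+1}=g_{i,\tau_i}$. By induction, $\|g_{i,t}\|_1\leq1$ and $\|g_{i,t}\|_s\leq\|\eta\|_s$.

By \eqref{DG} and the choice of $\tau_i$, the $L^s$ norm of $P_t\eta_i$ outside $B_{3R_i/2}$ is at most $N_i^{-2k-4}\|\eta\|_s$. Hence
\begin{equation}\label{p-1}
\|\Delta^j(g_{i,t}-\Phi_{N_i^{-2}}P_t\eta_i)\|_s\leq CN_i^{-2},\qquad0\leq j\leq k+1.
\end{equation}
In particular $\|\Delta^j\eta_{i+1}\|_s\leq\|\Delta^j\eta_i\|_s+CN_i^{-2}$, so $\|\Delta^j\eta_i\|_s\leq C$ for $j\leq k+1$. Moreover
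\[
\|\Delta^j(\Phi_TP_t\eta_i-P_t\eta_i)\|_s\leq2T\|\Delta^{j+1}\eta_i\|_s.
\]
Combining this with \eqref{p-1} and $\|u_i\|_p\leq N_i$, we get
\begin{equation}\label{p-2}
\left|\int_Mu_i(-\Delta)^jP_t\eta_i\,d\mu-\int_Mu\,(-\Delta)^jg_{i,t}\,d\mu\right|\leq\frac C{R_i}
\end{equation}
for $0\leq j\leq k$ and $0\leq t\leq\tau_i$.

Define functions $z_0,\dots,z_k$ on $[0,\infty)$ by
\[
z_j(t_i+t)=\int_Mu_i(-\Delta)^jP_t\eta_i\,d\mu,\qquad0\leq t<\tau_i.
\]
They are piecewise smooth, $z_j'=-z_{j+1}$ on each piece, and $z_j(t_i)=\int_Mu(-\Delta)^j\eta_i\,d\mu$. By \eqref{p-2} with $t=\tau_i$, the absolute values of the jumps of $z_j$ have sum at most $C/R_0$.

In case \textbf{(I)}, testing with $g_{i,t}$ and using $\|g_{i,t}\|_1\leq1$, we have
\[
\int_Mu(-\Delta)^kg_{i,t}\,d\mu\geq\int_M|u|^pg_{i,t}\,d\mu\geq\left|\int_Mug_{i,t}\,d\mu\right|^p.
\]
By \eqref{p-2} this yields
\begin{equation}\label{p-3}
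z_k\geq2^{1-p}|z_0|^p-C/R_0.
\end{equation}
In case \textbf{(II)} we have instead
\begin{equation}\label{p-4}
z_k\geq-C/R_0,\qquad|z_0|\leq\|u\|_p\|\eta\|_s.
\end{equation}

\textbf{Step 3, testing in time.} Fix $0\leq j<k$ and $A>1$. With $h$ as in \eqref{def-h} for $\gamma=1$, put
\[
\zeta(t)=\frac{t^{k-1-j}}{(k-1-j)!}\,h(t/A).
\]
Integrating by parts $k$ times on each piece, we find
\[
\int_Mu(-\Delta)^j\eta\,d\mu=z_j(0)\geq\int_0^\infty\big(\zeta z_k-\zeta^{(k)}z_0\big)\,dt-\frac{C_A}{R_0},
\]
where the last term accounts for the jumps. The function $\zeta^{(k)}$ is supported in $[A,2A]$, and there
\[
|\zeta^{(k)}|\leq CA^{-1-j}h(t/A)^{1/p},\qquad\zeta\geq cA^{k-1-j}h(t/A).
\]
In case \textbf{(I)}, \eqref{p-3} and Young's inequality give
\[
\int_Mu(-\Delta)^j\eta\,d\mu\geq-CA^{k-j-kp'}-C_A/R_0.
\]
In case \textbf{(II)}, \eqref{p-4} gives the lower bound $-C\|u\|_pA^{-j}-C_A/R_0$. Let $R_0\to\infty$ and then $A\to\infty$. We conclude that $\int_Mu(-\Delta)^j\eta\,d\mu\geq0$, for $j\geq0$ in the first case and for $j\geq1$ in the second.
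\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
If $\Delta^ku=0$, then Theorem \ref{thm-pos} \textbf{(II)}, applied to $u$ and $-u$, gives $\Delta u=0$. On a complete manifold a harmonic function in $L^p$, $1<p<\infty$, is constant \cite{Yau}.

If $(-\Delta)^ku\geq0$, this distribution is a Radon measure $\omega$. By \eqref{basic},
\[
\sum_i2^{2kpi}V(2^{i+1})^{1-p}\,\omega(B_{2^i})^p\lesssim\|u\|_p^p<\infty.
\]
Under \eqref{vol-1} this forces $\omega=0$, and the first part applies.
\end{proof}

\section{Counter Examples}

We first replace $F$ by a function of regular growth.

\begin{lemma}\label{lem-reg}
Let $\sigma,\beta,\epsilon>0$ and $\alpha=\sigma/\beta$. Let $F>0$ be nondecreasing with $\int_1^\infty r^{\sigma-1}F^{-\beta}dr<\infty$. There is a smooth $W>0$ on $[1,\infty)$ such that
\[
W\lesssim F,\qquad\left|\frac{rW'}W-\alpha\right|\leq\epsilon,\qquad\int_1^\infty r^{\sigma-1}W^{-\beta}dr<\infty.
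\]
\end{lemma}

\begin{proof}
The function $a(t)=e^{\sigma t}F(e^t)^{-\beta}$ is integrable on $(0,\infty)$. So is the smooth function
\[
b(t)=\int_0^\infty\frac{a(\tau)\,d\tau}{\cosh(\epsilon\beta(t-\tau))},
\]
and $|b'|\leq\epsilon\beta b$. For $t\geq1$ we have $a(\tau)\geq e^{-\sigma}a(t)$ on $[t-1,t]$, so $b(t)\gtrsim a(t)$. Take $W(r)=r^\alpha b(\ln r)^{-1/\beta}$.
\end{proof}

We use the complete model manifolds $(\mathbb R^n,dr^2+\psi(r)^2d\theta^2)$, where $\psi$ is smooth and positive for $r>0$ and $\psi(r)=r$ near zero. The area $S(r)$ of the sphere of radius $r$ is a constant multiple of $\psi^{n-1}$, and it can be prescribed freely for $r\geq1$.

\begin{proof}[Proof of Theorem \ref{thm-ex} \textbf{(A)} and \textbf{(B)}]
\textbf{Step 1, the manifold.} In case \textbf{(A)} let $\sigma=2kp$ and $\beta=p-1$. In case \textbf{(B)} we may assume $\sigma=2p(kq+l)>2q(lp+k)$, and we let $\beta=pq-1$. In both cases $\alpha=\sigma/\beta>2k$. Take $W$ from Lemma \ref{lem-reg}, with $\epsilon$ small in terms of $k,l,p,q$, and set $S=c_0W/r$ for $r\geq1$. Then
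\[
V(r)\leq V(1)+\frac{c_0W(r)}{\alpha-\epsilon}.
\]
As $F\to\infty$, we have $V\leq F$ for large $r$ if $c_0$ is small.

\textbf{Step 2, radial potentials.} For a smooth positive radial function $f$ let
\[
Gf(r)=\int_r^\infty\frac1{S(t)}\int_0^tf(\tau)S(\tau)\,d\tau\,dt.
\]
When finite, $Gf$ is a smooth positive solution of $-\Delta Gf=f$. The following estimates hold for $r\geq1$.
\begin{enumerate}
\item[(a)] If $f\in L^1(M)$, then $Gf\lesssim\int_r^\infty tW^{-1}dt\lesssim r^2/W$.
\item[(b)] Suppose $f\lesssim H$, where $rH'/H$ stays in a compact subset of $(\epsilon-\alpha,-2)$. Then $\int_0^tfS\lesssim H(t)W(t)$, and so $Gf\lesssim\int_r^\infty tH\,dt\lesssim r^2H$.
\end{enumerate}

\textbf{Step 3, the solutions.} Choose $f$ with $f=r^\sigma W^{-1-\beta}$ for $r\geq1$. By Lemma \ref{lem-reg}, $f\in L^1(M)$. Apply (a), and then (b) with $H=r^{2j}/W$ for $1\leq j<k$. This gives
\[
u:=G^kf\lesssim r^{2k}/W,\qquad r\geq1.
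\]
In case \textbf{(A)} it follows that $u^p\lesssim f=(-\Delta)^ku$ on $M$. Hence $u\in L^p(M)$, and a small multiple of $u$ solves \eqref{equ}.

In case \textbf{(B)} we have
\[
2l<q(\alpha-2k)=\frac{2q(lp+k)}{pq-1}<\alpha.
\]
So (b) applies to $H=r^{2j}(r^{2k}/W)^q$ for $0\leq j<l$, and
\[
v:=G^l(u^q)\lesssim r^{2l}(r^{2k}/W)^q,\qquad r\geq1.
\]
Thus $v^p\lesssim f=(-\Delta)^ku$ and $(-\Delta)^lv=u^q$ on $M$. Since $pq>1$, the pair $(\lambda u,\lambda^qv)$ solves \eqref{sys} for small $\lambda>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-ex} \textbf{(C)}]
Apply Lemma \ref{lem-reg} to $\ln(e+F)$ with $\sigma=2$ and $\beta=\epsilon=1$. Set $S=(e^{c_0W})'$ for $r\geq1$. Then $V=e^{c_0W}+\mathrm{const}\leq F$ for large $r$ if $c_0$ is small, and
\[
\int^\infty\frac VS\,dr\lesssim\int^\infty\frac{dr}{W'}\leq\int^\infty\frac{r\,dr}W<\infty.
\]
A model with $\int^\infty V/S<\infty$ is stochastically incomplete, and hence carries a smooth function $0<w\leq1$ with $\Delta w=w$; see \cite[Proposition 3.2 and Theorem 6.2]{G99}. For $u=(-1)^kw$ we get $(-\Delta)^ku=w\geq|u|^p$ and $(-\Delta)^{k-1}u=-w<0$.
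\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-ex} \textbf{(D)}]
By Theorem \ref{thm-non} \textbf{(I)}, it remains to construct a solution when the integral in \eqref{vol-1} converges. Under (VD) and (PI) the heat kernel satisfies $p_t(o,x)\lesssim1/V(\sqrt t)$ for all $x$ and $t>0$; see \cite[Chapter 5]{SC}. This is the only property of $M$ that we use. Put
\[
H_t=p_{t+1}(o,\cdot),\qquad\Gamma(t)=\int_t^\infty\frac{\tau^{k-1}d\tau}{V(\sqrt{\tau+1})},\qquad w(t)=t^{k-1}\Gamma(t)^{p-1}.
\]
With $y_j=4^{kj}/V(2^j)$, convergence of the integral gives $\sum_j4^{kj}y_j^{p-1}<\infty$. Since $\sum_{j\geq i}y_j\lesssim\sup_{j\geq i}2^{(j-i)/(p-1)}y_j$,
\[
\sum_{i\geq0}4^{ki}\Gamma(4^i)^{p-1}\lesssim\sum_{i\geq0}4^{ki}\sum_{j\geq i}2^{j-i}y_j^{p-1}\lesssim\sum_{j\geq0}4^{kj}y_j^{p-1}<\infty.
\]
Hence $\Gamma(0)<\infty$ and $w\in L^1(0,\infty)$.

Let $b$ solve $b^{(k)}=w$ with zero initial data at $t=0$. Then $0<b^{(j)}(t)\lesssim t^{k-1-j}$ for $0\leq j<k$ and $t>0$. The function $u=\int_0^\infty b(t)H_t\,dt$ is positive and bounded. Integration by parts in $t$ gives, in the sense of distributions,
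\[
(-\Delta)^ku=\int_0^\infty w(t)H_t\,dt.
\]
The boundary terms at infinity vanish because $\|H_t\|_\infty=o(t^{-k})$. On the other hand,
\begin{align*}
u^p\lesssim\left(\int_0^\infty t^{k-1}H_t\,dt\right)^p&=p\int_0^\infty t^{k-1}H_t\left(\int_t^\infty\tau^{k-1}H_\tau\,d\tau\right)^{p-1}dt\\
&\lesssim\int_0^\infty w(t)H_t\,dt.
\end{align*}
A small multiple of $u$ therefore solves \eqref{equ}.
\end{proof}

\end{document}
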